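# THE BARYON SPECTRUM BOUNDS POLARIZED PARTON DISTRIBUTIONS IN LIGHT-FRONT DYNAMICS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the relativistic spin effects of light-front three-quark models are forced by one spectroscopic number: the ratio δ of the first negative-parity excitation energy to the quark mass. An inequality for the quark velocities is proved for every local, flavor-independent interaction, and an explicit potential saturates it for each δ. The observed spectrum and $m\le M_N/3$ give $\delta\ge1.8$. Every spin-independent potential then has $g_A<1.03$ and a tensor-to-axial ratio above 1.31. The Melosh rotation enhances the lowest moment of the Drell-Yan ratio $A_{TT}/A_{LL}$ by at least 1.72, at every order of perturbative QCD. With arbitrary local spin-spin and tensor forces, $g_A<1.21$. No model of this class reproduces both the spectrum and the measured axial charge.

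## 1. Introduction

We derive here bounds on polarized parton distributions that hold for a whole class of relativistic quark models. Faccioli, Cano, Traini and Vento [1] fitted a three-quark mass operator to the low-lying baryons and computed the helicity and transversity distributions at the hadronic scale. They found that the Melosh rotation strongly suppresses $g_1$ and about doubles the ratio of the transverse to the longitudinal Drell-Yan asymmetry. Their evidence that this does not depend on the dynamics was a comparison of two mass operators [1,2].

Later work has not fixed the size of the effect. The known relations between helicity and transversity [3,4] hold for any amount of Melosh rotation, including none. Wave functions adjusted to static properties give $g_A\simeq1.25$ [5], whereas the potential of Ref. [1] gives 0.76 [6]. Other models fitted to the spectrum also undershoot $g_A$, in the point form as well [7]. Recent calculations with dynamical gluons [8] again concern one Hamiltonian at a time. To our knowledge no bound connects the spectrum to these spin observables for general interactions.

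It has long been understood qualitatively that level spacings comparable to the quark mass imply fast quarks [9]. For the Schrödinger equation, Bertlmann and Martin [10] bounded the kinetic energy from below by the S–P spacing. We adapt their idea to three quarks with relativistic kinetic energy and spin-dependent forces, and show that the resulting inequality is optimal. We then convert it into bounds on moments of $g_1$ and $h_1$. Nothing is claimed about the shapes of the distributions at fixed $x$.

## 2. Quark motion and spin at the hadronic scale

As in Ref. [1], the nucleon consists of three point-like quarks of mass $m$, probed by one-body light-front operators. The mass operator is

$$M=M_0+V,\qquad M_0=\sum_{i=1}^3\omega_i,\qquad \omega_i=\sqrt{\mathbf k_i^2+m^2},\qquad \sum_i\mathbf k_i=0. \tag{1}$$

We let $V$ be any function of the relative positions and canonical spins that is independent of flavor and invariant under rotations, parity and permutations. It may contain three-body terms. We require that $M$ be self-adjoint and bounded below as a sum of quadratic forms.

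The nucleon is a normalized eigenstate $\Psi$ with eigenvalue $E$, isospin 1/2 and $J^P=1/2^+$. Let $E+\Delta$, with $\Delta>0$, be the bottom of the spectrum for isospin 1/2 and negative parity. We write

$$\delta=\Delta/m,\qquad w=m/\omega,\qquad \mathbf v=\mathbf k/\omega,\qquad \bar{\mathbf v}=\tfrac13\sum_i\mathbf v_i .$$

Brackets around a function of $w$ denote its expectation value for any one quark.

The light-front spin along an axis $\mathbf e$ is $\boldsymbol\sigma\cdot\mathbf n$. Here $\mathbf n$ is $\mathbf e$ rotated towards $\mathbf k$ by the Melosh angle, $\tan(\theta_M/2)=k_\perp/(m+\omega+\mathbf k\cdot\mathbf e)$. With $c=\hat{\mathbf k}\cdot\mathbf e$,

$$\mathbf n\cdot\mathbf e=\cos\theta_M=1-\frac{(1-w)(1-c^2)}{1+vc},\qquad \mathbf n\cdot\hat{\mathbf k}=\frac{c+v}{1+vc}. \tag{2}$$

The angular average of $\cos\theta_M$ is the Melosh factor

$$\gamma(w)=1-(1-w)U(w),\qquad U=\frac12\int_{-1}^1\frac{1-c^2}{1+vc}\,dc=\frac1{v^2}\Big(1-\frac{w^2}{v}\,{\rm artanh}\,v\Big). \tag{3}$$

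As $w$ runs from 0 to 1, $U$ decreases from 1 to 2/3 and $\gamma$ increases from 0 to 1. The average of $e_an_b$ over $\mathbf e$ has trace $\gamma$ and component $1-U$ along $\hat{\mathbf k}$. It therefore equals

$$\mathcal R_{ab}=\frac\gamma3\,\delta_{ab}+\epsilon\Big(\frac{\delta_{ab}}3-\hat k_a\hat k_b\Big),\qquad \epsilon=\Big(1+\frac w2\Big)U-1. \tag{4}$$

We shall need four properties:

- (a) $\gamma\le4w/3$.
- (b) $0\le\epsilon\le1/23$.
- (c) The tangent to $\gamma$ at any $w_0\in[1/3,1)$ lies above $\gamma$ on all of $[0,1]$.
- (d) $\gamma$ is a convex function of $y=1/w-w$.

They follow from two equations obtained by differentiating (3):

$$w(1-w^2)U'=(2+w^2)U-2,\qquad w(1-w^2)\gamma'=(2-w)\gamma-w. \tag{5}$$

For (a), $\gamma/w$ tends to 1 at both ends. At an interior extremum, (5) gives $\gamma/w=1/(1-w+w^2)\le4/3$.

For (b), $\epsilon$ vanishes at both ends. At an interior extremum, (5) gives $\epsilon=w(1-w)/(4+3w+2w^2)$. This is at most 1/23 because $(5w-2)^2\ge0$.

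For (c) and (d), let $\ell(w)$ be smooth and put $\mu=w^{-2}(1-w)^{1/2}(1+w)^{3/2}$. Then

$$\big[\mu(\ell-\gamma)\big]'=\frac{\mu Z}{w(1-w^2)},\qquad Z=w(1-w^2)\ell'-(2-w)\ell+w. \tag{6}$$

Since $\mu(1)=0$, Rolle's theorem gives $Z$ at least as many zeros in $(0,1)$ as $\ell-\gamma$, counted with multiplicity.

Take first $\ell=p+qw$ with $q>0$. Then $Z=-qw^3+qw^2+(1+p-q)w-2p$, whose roots have sum 1 and product $-2p/q$. An inflection point of $\gamma$ at $w_0$ would give $Z$ a double root at $w_0$ and a third root in $(w_0,1)$, which forces $w_0<1/3$. Since $\gamma''(1)=-8/15$, $\gamma$ is concave on $[1/3,1]$.

On this interval the intercept $p$ of the tangent increases with $w_0$. It is already positive at $w_0=1/3$, where $\gamma=0.406$ and $\gamma'=1.158$. If such a tangent met $\gamma$ a second time in $(0,1)$, $Z$ would have three positive roots with a negative product. This proves (c).

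Take next $\ell=p-qy$ with $q>0$. Then

$$wZ=-qw^4+qw^3+(1+p-2q)w^2-(2p+q)w+3q ,$$

whose roots have sum 1 and product $-3$. If three of them lay in $(0,1)$, the fourth would lie in $(-2,1)$ and the product could not be $-3$. So $\gamma$ has no inflection point as a function of $y$. It is positive and tends to zero as $y\to\infty$, so it is convex. This proves (d).

We now turn to the dynamics. For every interaction in (1) we claim that

$$\boxed{\ \big\langle\,\delta\,(2w+w^3)+3w^2\,\big\rangle\;\le\;3-3\langle\bar{\mathbf v}^2\rangle\ } \tag{7}$$

Let $\mathbf s_i$ be the position of quark $i$ relative to the mean position of the three, and let $\xi^2=\sum_i\mathbf s_i^2$. Let $X_i$ exchange the flavors of the other two quarks. On isospin-1/2 states, $X_i^2=1$ and $X_iX_j+X_jX_i=-1$ for $i\ne j$. For real numbers $a_i$ with zero sum it follows that

$$\Big(\sum_ia_iX_i\Big)^2=\frac32\sum_ia_i^2. \tag{8}$$

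Consider the dipole operator $\mathbf D=\sum_i\mathbf s_iX_i$. It is an isoscalar, symmetric in the quarks and odd under parity, and it commutes with $V$. Hence $D_a\Psi$ lies in the sector where $M-E\ge\Delta$, and

$$(M-E)D_a\Psi=[M_0,D_a]\Psi=-i\sum_i(\mathbf v_i-\bar{\mathbf v})_aX_i\Psi .$$

Taking norms, summing over $a$ and using (8) on both sides gives

$$\Delta^2\langle\xi^2\rangle\le\Big\langle\sum_i(\mathbf v_i-\bar{\mathbf v})^2\Big\rangle. \tag{9}$$

This step needs no decay assumption on $\Psi$. One first replaces $s_{ia}$ by the bounded operator $\sin(\eta s_{ia})/\eta$, which preserves the form domain. Its commutator with $M_0$ is uniformly bounded and converges strongly as $\eta\to0$. Fatou's lemma then gives (9).

Let $\nabla$ be the gradient in the six-dimensional space $\sum_i\mathbf k_i=0$, with metric $\sum_i\mathbf k_i^2$. Then

$$\|\nabla\Psi\|^2=\langle\xi^2\rangle,\qquad |\nabla M_0|^2=\sum_i(\mathbf v_i-\bar{\mathbf v})^2=3-\sum_iw_i^2-3\bar{\mathbf v}^2,\qquad \nabla^2M_0=\frac2{3m}\sum_i(2w_i+w_i^3).$$

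Integration by parts, the Schwarz inequality and (9) give

$$\langle\nabla^2M_0\rangle\le2\,\langle|\nabla M_0|^2\rangle^{1/2}\langle\xi^2\rangle^{1/2}\le\frac2\Delta\,\langle|\nabla M_0|^2\rangle , \tag{10}$$

which is (7). For slow quarks it reduces to $\langle\mathbf k^2\rangle\ge m\Delta$, the three-body form of the Bertlmann-Martin inequality.

## 3. Results

We treat two classes of interactions:

- **Class I:** $V$ is independent of the spins, and the nucleon is the nodeless S-wave state times the SU(6) spin-flavor function. The model of Ref. [1] is of this type.
- **Class II:** $V$ depends on the spins in any way. No SU(6) symmetry is assumed and all partial waves are allowed.

The lowest negative-parity nucleons, $N(1520)$ and $N(1535)$, lie at least 0.57 GeV above the nucleon [11]. Any quark mass $m\le M_N/3$ therefore gives $\delta\ge1.8$, the value we use for numbers.

In class I the distributions at the hadronic scale are [1,3,6]

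$$g_1^u=-4g_1^d=\tfrac43G,\qquad h_1^u=-4h_1^d=\tfrac43H,\qquad 2H=F+G. \tag{11}$$

Here $F(x)$ is the distribution of the momentum fraction of one quark, and $G(x)$ is the same distribution weighted with $\cos\theta_M$. We write $G_N=\int_0^1x^{N-1}G\,dx$, and similarly $F_N$ and $H_N$. Then $F_1=1$ and $G_1=\langle\gamma\rangle$, so the quark spin content is $\Delta\Sigma=G_1$ and $g_A=\frac53G_1$. These first moments are the same for $x=k^+/M_0$ and for the variable used in Ref. [1].

Let $w_+\in(0,1)$ be the root of

$$\delta\,(2w_++w_+^3)+3w_+^2=3. \tag{12}$$

The left-hand side is increasing and convex in $w_+$. By (7) and Jensen's inequality, $\langle w\rangle\le w_+$. For $\delta\le72/19$ we have $w_+\ge1/3$, and averaging the tangent of property (c) at $w_+$ gives

$$\boxed{\ G_1\le\gamma(w_+)\ } \tag{13}$$

For larger $\delta$ the same argument gives $G_1\le\gamma(1/3)$, and (a) gives $G_1\le4w_+/3$.

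For $\delta\ge1.8$ one has $w_+<0.528$, and $\gamma(0.528)=0.6148$. Every class I potential therefore satisfies

$$\Delta\Sigma<0.615,\qquad g_A<1.03. \tag{14}$$

The isovector axial charge does not evolve and receives nothing from initial gluons. The bound on $g_A$ thus holds at all scales in both gluon scenarios of Ref. [1]. The measured value is 1.275 [11], so every such model misses the Bjorken sum by more than 19%.

The argument can also be read backwards. The tangent at $w_0=2/3$ gives

$$\gamma(w)\le0.158+0.88\,w. \tag{15}$$

Reproducing $g_A=1.275$ then requires $\langle w\rangle>0.689$, and (7) gives $\delta<0.93$. The constituent mass would have to exceed 0.6 GeV.

We next show that (7) cannot be improved. Fix any $\Delta>0$, put $t=1/\Delta$, and take the momentum wave function $e^{-tM_0}$. In position space it is

$$\psi\propto\int d^3R\,\prod_{i=1}^3\frac{t\,K_2(mu_i)}{u_i^2},\qquad u_i=\sqrt{t^2+(\mathbf r_i-\mathbf R)^2}, \tag{16}$$

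which is smooth and positive. Define the local potential $V=E-(M_0\psi)/\psi$. Since $M_0\psi=-\partial_t\psi$ for the right-hand side of (16), and each factor there has a bounded logarithmic $t$-derivative, $V$ is bounded.

By construction $M\psi=E\psi$, and both steps of (10) are equalities with $\Delta=1/t$. The states $D_a\Psi$ are exact eigenstates of energy $E+1/t$. It remains to show that no negative-parity state lies lower.

The operator $M_0-3m$ generates a symmetric pure-jump Lévy process in $\mathbb R^6$, with some jump measure $\nu$ [12]. Normalized to unit integral, $\psi$ is the distribution of this process at time $t$. For smooth real $f$ of compact support one has the ground-state identity

$$\mathcal Q[f]\equiv\langle f\psi,(M-E)f\psi\rangle=\frac12\int\nu(dh)\int d^6\zeta\;\psi(\zeta)\,\psi(\zeta+h)\,[f(\zeta+h)-f(\zeta)]^2 .$$

In particular $\psi$ is the ground state.

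Take two independent variables $Y$ and $Y'$ with density $\psi$. Their jumps $h_j$ together form a Poisson process of intensity $2t\nu$. Independent fair signs $\eta_j$ record which variable each jump belongs to. Then $S=Y+Y'=\sum_jh_j$ does not depend on the signs, while $W=(Y-Y')/2=\frac12\sum_j\eta_jh_j$.

If $f$ is odd, $f(W)$ has zero mean over the signs. By the Efron-Stein inequality [13], its mean square over the signs is at most that of $\frac14\sum_j[f(W)-f(W-\eta_jh_j)]^2$. Multiply by any bounded $g(S)\ge0$ and average over the jumps. The Mecke formula for sums over Poisson points [14] gives

$$\mathbb E\big[g(S)f(W)^2\big]\le\frac t2\int\nu(dh)\;\mathbb E\Big[g(S+h)\big(f(W+\tfrac h2)-f(W-\tfrac h2)\big)^2\Big].$$

The pair $(S,W)$ has the bounded continuous density $\psi(S/2+W)\,\psi(S/2-W)$. Letting $g$ tend to a delta function at the origin, we obtain

$$\|f\psi\|^2\le t\,\mathcal Q[f]\qquad(f\ \text{odd}). \tag{17}$$

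The functions $f\psi$ span a form core of the odd sector. The gap is therefore exactly $1/t=\Delta$, and (7) is saturated for every $\delta$.

This example also limits how far (13) could be lowered. Integration by parts gives $\langle\sum_i\mathbf k_i\cdot\mathbf v_i\rangle=3\Delta$, that is, $\langle y\rangle=\delta$. By property (d), $G_1\ge\gamma(w_-)$ with $w_-=(\sqrt{\delta^2+4}-\delta)/2$. For $\delta\le72/19$, the supremum over all class I potentials with a given gap therefore satisfies

$$\gamma(w_-)\le\sup_VG_1\le\gamma(w_+). \tag{18}$$

Both sides equal $1-\delta/3+O(\delta^2)$, so (13) is optimal to first order in $\delta$. At $\delta=1.8$ the interval is $[0.53,\,0.615]$. We have not determined the exact supremum within it.

We now pass to class II, where spin, flavor and momenta may be correlated in any way. We shall prove

$$\boxed{\ g_A\le\sqrt{\tfrac{125}{39}\,\langle\gamma^2\rangle}+\tfrac2{23}\ } \tag{19}$$

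The last term is absent if the nucleon has zero total orbital angular momentum.

The axial charge is the expectation value of $\sum_i\tau_i^z\,\boldsymbol\sigma_i\cdot\mathbf n_i$ in a proton polarized along $\mathbf e$. It does not depend on $\mathbf e$, so we may average over that axis. The unpolarized part of the proton density matrix drops out by parity. To express the rest, couple the proton to an auxiliary spin 1/2, with Pauli matrices $\boldsymbol\sigma_0$, to total angular momentum zero. In that state

$$g_A=-\sum_i\big\langle\tau_i^z\,\sigma_0^a\,\mathcal R_{ab}(\mathbf k_i)\,\sigma_i^b\big\rangle .$$

Let $P_i=(1-X_i)/2$, and let $Q_i$ project spins $0$ and $i$ on their singlet. Between proton isospin states, $\tau_i^z$ acts as $(4P_i-1)/3$. Inserting (4),

$$g_A=\sum_i\Big\langle\gamma_i\,\frac{(4P_i-1)(4Q_i-1)}9\Big\rangle+\sum_i\Big\langle\epsilon_i\,\frac{4P_i-1}3\Big[(\boldsymbol\sigma_0\!\cdot\hat{\mathbf k}_i)(\boldsymbol\sigma_i\!\cdot\hat{\mathbf k}_i)-\frac{\boldsymbol\sigma_0\!\cdot\boldsymbol\sigma_i}3\Big]\Big\rangle. \tag{20}$$

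The square bracket has eigenvalues $2/3$, $0$ and $-4/3$, and the isospin factor has eigenvalues $1$ and $-1/3$. By (b), the second sum is at most $2/23$. It is a rank-two tensor in $\hat{\mathbf k}_i$ and so vanishes for zero orbital angular momentum.

In the first sum use $(4P_i-1)(4Q_i-1)\le1+8\Pi_i$, where $\Pi_i=P_iQ_i$. For $i\neq j$ one has $\|P_iP_j\|=\|Q_iQ_j\|=1/2$, so $\|\Pi_i\Pi_j\|=1/4$. At fixed momenta, $\sum_i\gamma_i\Pi_i$ has the same norm as the block matrix $\sqrt{\gamma_i\gamma_j}\,\Pi_i\Pi_j$. That norm is at most the largest eigenvalue $\Lambda$ of the $3\times3$ matrix $A$ with $A_{ii}=\gamma_i$ and $A_{ij}=\sqrt{\gamma_i\gamma_j}/4$.

Put $\Gamma_1=\sum_i\gamma_i$ and $\Gamma_2=\sum_i\gamma_i^2$. The standard trace bound for a symmetric $3\times3$ matrix gives

$$\Lambda\le\frac{{\rm tr}A}3+\sqrt{\frac23\Big({\rm tr}A^2-\frac{({\rm tr}A)^2}3\Big)}=\frac{\Gamma_1}3+\sqrt{\frac58\Gamma_2-\frac{13}{72}\Gamma_1^2}.$$

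By the Schwarz inequality, the operator in the first sum of (20) is then at most

$$\frac{\Gamma_1+8\Lambda}9\le\frac{11}{27}\Gamma_1+\frac89\sqrt{\frac58\Gamma_2-\frac{13}{72}\Gamma_1^2}\le\sqrt{\frac{125}{117}\,\Gamma_2}.$$

Since $\langle\sqrt{\Gamma_2}\rangle\le\sqrt{3\langle\gamma^2\rangle}$, this proves (19).

To evaluate (19) we use

$$1.8\,(2w+w^3)+3w^2\ge7.65\,\gamma^2,\qquad 0\le w\le1. \tag{21}$$

For $w\le1/4$ this follows from (a). For $w\ge1/4$, (15) bounds the difference of the two sides from below by

$$1.8w^3-2.92416w^2+1.472688w-0.190975 .$$

This cubic exceeds 0.02 both at $w=1/4$ and at its only local minimum, $w=0.685$, so it is positive there.

Combining (7) and (21) gives $\langle\gamma^2\rangle\le3/7.65$ for $\delta\ge1.8$. Hence

$$g_A<1.13\quad\text{(zero orbital angular momentum)},\qquad g_A<1.21\quad\text{(any partial waves)}. \tag{22}$$

No local hyperfine or tensor force can bring the model into agreement with experiment.

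The proof shows which assumptions would have to be given up. Flavor-exchange, spin-orbit and other momentum-dependent forces need not commute with $\mathbf D$. For them, provided the norms are finite and the result is positive, the triangle inequality in (9) gives the same upper bounds with $\Delta$ replaced by

$$\Delta-\frac{\|[V,\mathbf D]\Psi\|}{\|\mathbf D\Psi\|}.$$

Additional Fock components, many-body axial currents and quark substructure lie outside the framework.

## 4. Transversity and the Drell-Yan ratio

The spectrum also forces $h_1$ away from $g_1$. We work in class I, and for moments above the first we use the light-front fraction $x=k^+/M_0=z(1+vc)$, where $z=\omega/M_0$. For every integer $N\ge1$ we claim that

$$\boxed{\ H_N-G_N\ge3^{-N}(1-w_+)\ } \tag{23}$$

Indeed, (2) and (11) give

$$H_N-G_N=\Big\langle z^{N-1}(1-w)\;\frac14\int_{-1}^1(1+vc)^{N-2}(1-c^2)\,dc\Big\rangle .$$

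The angular factor is at least 1/3. For $N=1$ it is $U/2$. For $N\ge2$ it is 1/3 plus non-negative terms from the binomial expansion.

Within one configuration, $z_i^{N-1}$ and $1-w_i$ are both non-decreasing in $\omega_i$, and $\sum_iz_i=1$. Chebyshev's sum inequality and convexity then give

$$\sum_iz_i^{N-1}(1-w_i)\ge3^{1-N}\sum_i(1-w_i).$$

Averaging and using $\langle w\rangle\le w_+$ proves (23).

Since $F_2=1/3$, the case $N=2$ reads $G_2\le(1+2w_+)/9$. Also $G_2=\langle z(1+2w)\rangle/3$ is positive. Together with (13) this bounds the ratios of transversity to helicity moments, for each flavor and $\delta\le72/19$:

$$\frac{H_1}{G_1}\ge\frac{1+\gamma(w_+)}{2\gamma(w_+)},\qquad \frac{H_2}{G_2}\ge\frac{2+w_+}{1+2w_+}. \tag{24}$$

For all $\delta\ge1.8$ these ratios exceed 1.312 and 1.229 respectively. The potential of Ref. [1] has $H_1/G_1=0.97/0.61=1.59$ [6], in agreement with the first bound.

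Finally consider doubly polarized Drell-Yan production with a purely valence input, which is scenario A of Ref. [1]. Let $\sigma_{TT}$ and $\sigma_{LL}$ be the leading-twist spin-dependent cross sections at fixed $Q^2$, integrated over rapidity and with the lepton angular factors removed. Their ratio is the rapidity-integrated observable $R\propto A_{TT}/A_{LL}$ of Ref. [2].

At any order of perturbative QCD, evolution and hard scattering act on the input of each beam by Mellin convolution. By (11), all transverse inputs are multiples of $H$ and all longitudinal inputs are multiples of $G$. The Mellin moments in $Q^2/s$ therefore have the form

$$\sigma_{TT,N}=C_N^T\,H_N^2,\qquad \sigma_{LL,N}=C_N^L\,G_N^2 .$$

The coefficients $C_N^{T,L}$ contain all radiatively generated antiquarks and gluons. We assume that they are finite and non-zero. For proton-proton collisions this requires at least next-to-leading order, as in Ref. [1].

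Switching off the Melosh rotation sets $H=G=F$ and leaves the coefficients unchanged. Write $R_N=\sigma_{TT,N}/\sigma_{LL,N}$, and let $R_N^{(0)}$ be its value without the rotation. The coefficients cancel, and

$$\frac{R_N}{R_N^{(0)}}=\Big(\frac{H_N}{G_N}\Big)^2. \tag{25}$$

For every class I potential with $\delta\ge1.8$, (24) gives

$$\boxed{\ R_1/R_1^{(0)}>1.72,\qquad R_2/R_2^{(0)}>1.51\ } \tag{26}$$

These bounds hold for proton-proton and proton-antiproton collisions, at every $Q^2$, and for any choice of the hadronic scale. By (18), the best possible constant in the first inequality lies between 1.72 and 2.09. For the lowest moment, an enhancement close to the factor of two found in Ref. [1] is therefore the least that any local spin-independent interaction with the observed level spacing can give.
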